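\documentclass[twocolumn,pre,amsmath]{revtex4-1}
\usepackage{amsmath,amssymb,mathtools}

\newcommand{\var}{\mathrm{Var}}
\newcommand{\ex}{\mathbb{E}}

\begin{document}
\title{Loop-erased kinetic uncertainty relation on the distribution of first passage time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The kinetic uncertainty relation (KUR) limits the precision of a first passage time in a continuous-time Markov chain by the mean number of jumps. We show that only the jumps that survive the erasure of closed loops need to be counted, and that their mean number constrains the whole distribution. For any finite threshold, the first passage time dominates, in the convex order, the gamma variable that has the same mean and has this number as its shape parameter. We also bound the precision by the resistance of a network whose conductances are the mean jump counts. This resistance never exceeds the known bounds in terms of activity, entropy production, or the number of states. In a solvable clock with futile cycles, our bounds on the precision are asymptotically exact, while the earlier ones miss by an arbitrarily large factor.
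\end{abstract}

\maketitle

\section{Introduction}

A small system that works reliably in the presence of noise has to spend some resource, and uncertainty relations specify how much. The thermodynamic uncertainty relation identifies the resource as entropy production \cite{BS, GHPE}, and the kinetic uncertainty relation (KUR) identifies it as the number of jumps \cite{Garrahan, TB}. Both have counterparts for the first passage time (FPT) of an accumulated current \cite{Garrahan, GH}, which is the natural observable for enzymes, molecular motors, and clocks \cite{MB}.

These counterparts were first obtained for large thresholds. Hiura and Sasa \cite{HS} proved that, at every finite threshold,
\begin{align} \label{eq:kur}
 \frac{\ex [\tau]^2}{\var [\tau]} \leq \ex [N_\tau],
\end{align}
where $\tau$ is the FPT and $N_\tau$ counts the jumps up to $\tau$. The left-hand side is called the precision. Pal, Reuveni, and Rahav \cite{PRR} showed that the jumps on any chosen reversible edges can be traded for half of their entropy production. Vo, Van Vu, and Hasegawa \cite{VVH} combined the two costs in one nonlinear expression. In the long-time limit, the activity can be replaced by the inverse of the mean residual time. This is the clock uncertainty relation \cite{Macieszczak, Prech}, recently extended to dynamics with memory \cite{ZL}. A separate line of work uses the number of transient states. This number bounds the precision \cite{AS}, and the Erlang distribution of that order is the least variable one in the convex order \cite{OCinneide}.

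Two limitations remain. Each of these bounds can be made arbitrarily loose by a futile cycle, which adds jumps, dissipation, and states without bringing the system closer to the threshold. Moreover, the finite-threshold relations \cite{HS, PRR, VVH} concern only the variance. They would allow a clock that is perfectly punctual except for very rare and very long delays. Here we remove both limitations. We erase the loops of the trajectory and prove that the mean number of remaining jumps bounds the expectation of every convex function of $\tau$. Conditioning on the loop-erased path \cite{Lawler} has been used before to study hitting times of reversible chains \cite{NPZ, CP}. We combine it with a joint convexity property of the gamma family, and we need no reversibility.

Section \ref{sec:result} states the results and compares them with earlier bounds. Section \ref{sec:app} evaluates them in three models, Section \ref{sec:derive} outlines the argument, and Section \ref{sec:concl} discusses its scope. Complete proofs are in the Supplemental Material.

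\section{Setup and Main Result}
\label{sec:result}

Let $X_t$ be a time-homogeneous Markov jump process on a countable directed multigraph, with rate $k_e$ on the edge $e$, finite escape rates $\lambda$, and any initial distribution. The accumulated current $J_t$ starts at zero and changes by an arbitrary real weight $g_e$ at each jump along $e$. For $J_{\mathrm{th}} \geq 0$, the FPT is $\tau \coloneqq \inf \{ t \geq 0 : J_t > J_{\mathrm{th}} \}$.

The pair $Z_t \coloneqq (X_t, J_t)$ is again a Markov chain on a countable set. We merge all pairs with $J > J_{\mathrm{th}}$ into one absorbing state $\partial$, and we write $V$ for the set of pairs that can be visited before $\tau$. From now on, states and edges are those of $Z$. The edge $e$ leads from $e^- \in V$ to $e^+ \in V \cup \{ \partial \}$, and $\rho$ is the distribution of $Z_0$. Thus $\tau$ is an absorption time. Conversely, every absorption time is an FPT, obtained by counting the jumps into the absorbing state.

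We follow the trajectory of $Z$ and delete each loop as soon as it closes. Equivalently, we keep the last jump out of the initial state, then the last jump out of the state so reached, and so on until $\partial$. Let $L_\tau \leq N_\tau$ be the number of jumps kept. We call
\begin{align}
 \ell \coloneqq \ex [L_\tau]
\end{align}
the loop-erased activity. A loop must restore both $X$ and $J$. Backtracking and futile cycles are therefore erased, whereas a cycle of $X$ that advances the current is not a loop.

We assume that $N_\tau$ is finite almost surely and that $\ex[\tau]$ and $\ell$ are finite. Let $G_a$ be a gamma variable with shape $a > 0$ and mean one, so that $\var[G_a] = 1/a$. Our main result is that
\begin{align} \label{eq:main}
 \ex [\varphi(\tau)] \geq \ex \bigl[ \varphi ( \ex[\tau] \, G_\ell ) \bigr]
\end{align}
for every convex function $\varphi$ on $(0,\infty)$, with the value $+\infty$ allowed. In other words, $\tau$ dominates $\ex[\tau] G_\ell$ in the convex order. The choice $\varphi(t) = t^2$ gives
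\begin{align} \label{eq:lekur}
 \frac{\ex[\tau]^2}{\var[\tau]} \leq \ell \leq \min \{ \ex[N_\tau], |V| \}.
\end{align}
Other choices give
\begin{align}
 \frac{\ex[\tau^q]}{\ex[\tau]^q} &\geq \frac{\Gamma(\ell+q)}{\ell^q \, \Gamma(\ell)}, \label{eq:moments} \\
 \ex[e^{s\tau}] &\geq \left( 1 - s \ex[\tau]/\ell \right)^{-\ell}, \label{eq:mgf} \\
 \frac{\ex \bigl[ |\tau - \ex[\tau]| \bigr]}{\ex[\tau]} &\geq \frac{2 \ell^\ell e^{-\ell}}{\Gamma(\ell+1)}, \label{eq:mad}
\end{align}
where $q \geq 1$ or $-\ell < q < 0$, and $s < \ell / \ex[\tau]$. Inequality (\ref{eq:mad}) shows that the required fluctuations cannot be hidden in rare outliers, which no lower bound on the variance can show.

For the precision we can go below $\ell$. Suppose in addition that $\var[\tau]$ and $\ex[N_\tau]$ are finite, and let $n_e$ be the mean number of jumps along $e$ up to $\tau$. A unit flow is an absolutely summable family of real numbers $f_e$ whose net outflow from each $z \in V$ is $\rho(z)$. We prove that
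\begin{align} \label{eq:res}
 \frac{\ex[\tau]^2}{\var[\tau]} \leq R \coloneqq \inf_{f} \sum_e \frac{f_e^2}{n_e} \leq \ell,
\end{align}
where $f$ runs over unit flows. For a finite network with a fixed initial state, Thomson's principle \cite{DoyleSnell} identifies $R$ as the effective resistance between that state and $\partial$ when each edge has conductance $n_e$.

Five remarks relate these results to earlier work. First, (\ref{eq:main}) remains true if $\ell$ is replaced by any larger number. With $\ex[N_\tau]$, it extends (\ref{eq:kur}) to all convex functions, and (\ref{eq:mgf}) becomes a finite-threshold form of the large deviation bound of Ref.~\cite{Garrahan}. With $|V|$, it gives the theorems of Aldous and Shepp \cite{AS} and O'Cinneide \cite{OCinneide}. The activity bound and the state-number bound are thus two relaxations of one inequality. The latter is typically void for currents, because $V$ is infinite when $J$ can decrease without limit.

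Second, (\ref{eq:res}) contains the thermodynamic bounds. Choose any disjoint pairs of opposite edges. Let $A$ be the mean number of jumps on the paired edges, $\Sigma$ their time-integrated entropy production in the absorbed chain (Section \ref{ap:3}), and $N_{\mathrm{u}}$ the mean number of all other jumps. Then
\begin{align} \label{eq:tkur}
 R \leq N_{\mathrm{u}} + A \, \psi \left( \frac{\Sigma}{2A} \right) \leq N_{\mathrm{u}} + \frac{\Sigma}{2},
\end{align}
where $\psi$ is defined by $\psi(y \tanh y) = \tanh^2 y$. The last expression is the bound of Ref.~\cite{PRR}. The FPT bound of Ref.~\cite{VVH} is the middle expression with its second term doubled.

Third, loop erasure also strengthens the clock uncertainty relation. Let $\tau_{\mathrm{loop}}$ be the sum of the waiting times that end in an erased jump. Under the assumptions of (\ref{eq:res}),
\begin{align} \label{eq:clock}
 \var[\tau] \geq \ex \left[ \int_0^\tau \frac{dt}{\lambda(Z_t)} \right] + \frac{\ex[\tau_{\mathrm{loop}}]^2}{\ell}.
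\end{align}
The first term alone is the finite-threshold form of the relation in Refs.~\cite{Macieszczak, Prech}. The second is positive whenever a loop can occur.

Fourth, the bounds are sharp. Equality holds in (\ref{eq:main}) for a sequence of irreversible steps with equal rates. More strongly, for \emph{every} nearest-neighbor chain on a line with bounded rates, a fixed initial site, and one target site, (\ref{eq:main}) fails if $\ell$ is replaced by any smaller number. We can also identify the best possible bound on the precision in terms of the counts $n_e$. For finite $V$ and a fixed initial state, the supremum of the precision over all absorbing chains with these counts is
\begin{align} \label{eq:opt}
 R_* \coloneqq \min_{f, \, \nu \geq 0} \sum_e \frac{[f_e + \nu(e^-) p_e]^2}{n_e} \leq R.
\end{align}
Here $\nu$ is a function on $V$, and the jump probabilities $p_e \coloneqq k_e / \lambda(e^-)$ are determined by the counts. For birth--death chains started at the reflecting end, $R_* = R$.

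Finally, if the threshold is reached only with a probability between zero and one, all the results hold for the process conditioned on reaching it. This strengthens the modified KUR given for that case in Ref.~\cite{HS}.

\section{Applications}
\label{sec:app}

We begin with the two models of Ref.~\cite{HS}; the calculations are in Section \ref{ap:4}. A walker on $\mathbb{Z}$ with rates satisfying $k_+/k_- = e^{\epsilon} > 1$ starts at the origin and is stopped at the site $x > 0$. Its precision is $x \tanh(\epsilon/2)$, and $\ex[N_\tau] = x \coth(\epsilon/2)$ \cite{HS}. Loop erasure always leaves the straight path, so that $\ell = x$. The divergence of (\ref{eq:kur}) near equilibrium disappears, and by the fourth remark the shape $x$ is optimal at every bias. The resistance is
\begin{align} \label{eq:rw}
 R = \sum_{i=1}^{x} \frac{1 - e^{-\epsilon}}{1 + e^{-\epsilon} - 2 e^{-i\epsilon}},
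\end{align}
which differs from the exact precision by an amount that stays bounded as $x \to \infty$.

Next, take a two-level system with gap $\Delta$, coupled to baths at inverse temperatures $\beta_h < \beta_c$. Each bath excites the system at unit rate and de-excites it at the rate $e^{\beta_h \Delta}$ or $e^{\beta_c \Delta}$, respectively. Starting in the lower level, we wait until a net number $j \geq 1$ of quanta has entered the cold bath. We obtain
\begin{align} \label{eq:two}
 \ell = 2j, \qquad \ex[N_\tau] = 4j \coth \frac{(\beta_c - \beta_h) \Delta}{2}.
\end{align}
On average, more than half of the jumps are erased at any temperature difference. The efficiency of (\ref{eq:kur}), that is, the ratio of its two sides, therefore stays below $1/2$. This gives an analytic reason for the poor efficiency observed numerically in Ref.~\cite{HS}. The shape $2j$ is again optimal.

The last model is a clock with futile cycles. It has $K$ stages, each a one-way ring of $d \geq 3$ states, and all escape rates are equal. A stage is entered at its first state. At its $b$th state the system leaves for the next stage with probability $1/(1+w)$, and otherwise continues around the ring. Thus $w$ is the mean number of futile turns per stage. The time to complete all stages satisfies
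\begin{align} \label{eq:ring}
 \frac{\ex[\tau]^2}{\var[\tau]} = \frac{K (b + dw)^2}{b + dw + d^2 w (1+w)},
\end{align}
which tends to $K$ as $w \to \infty$. Since there are no opposite edges and the escape rates are uniform, the bounds of Refs.~\cite{HS, PRR, VVH} and the clock uncertainty relation all reduce to $K(b+dw)$. The state-number bound is $Kd$. In the limit, even the best of these is too large by the factor $d$, which is arbitrary. In contrast,
\begin{align} \label{eq:ring2}
 \ell = Kb, \qquad R \leq K \left( 1 + \frac{b-1}{1+w} \right).
\end{align}
Hence the resistance bound becomes an equality as $w \to \infty$ for every $b$, and so does the bound by $\ell$ for $b=1$.

\section{Sketch of the derivation of (\ref{eq:main}) and (\ref{eq:res})}
\label{sec:derive}

We condition on the loop-erased path $\gamma$. The FPT then splits into $L_\tau$ independent pieces, one for each state that $\gamma$ leaves, with its loops attached. Within a piece, the total time spent at the state itself is exponential however many returns occur. Given this time, the mean duration of the piece is proportional to it. Averaging over the loops, and then over the way the exponential variables share their sum, replaces $\tau$ by $\ex[\tau | \gamma] \, G_{L_\tau}$. Such averaging can only lower the expectation of a convex function.

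The mean and the shape of this gamma variable are random and correlated. The central step is to show that
\begin{align} \label{eq:phi}
 \Phi_t(\mu, a) \coloneqq \ex [ (t - \mu G_a)_+ ], \quad x_+ \coloneqq \max \{ x, 0 \},
\end{align}
is jointly convex in $(\mu, a)$ for each $t > 0$. We do so by writing its Hessian as an average over a Dirichlet distribution and completing a square. Jensen's inequality then replaces the two parameters by $\ex[\tau]$ and $\ell$, which leads to (\ref{eq:main}).

For (\ref{eq:res}), let $m(z)$ be the mean remaining time from $z$. The sum over edges of $n_e$ times the squared drop of $m$ is at most $\var[\tau]$, while the sum of $f_e$ times the drop equals $\ex[\tau]$ for every unit flow $f$. The Cauchy--Schwarz inequality gives the bound. Chiclana \cite{Chiclana} used this argument for reversible chains, with the net flow of the process itself. The additional step here is to let the flow vary. The flow of all jumps yields (\ref{eq:kur}), the net flow yields (\ref{eq:tkur}), and the flow of the loop-erased path yields (\ref{eq:lekur}). The optimal flow carries no futile circulation.

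\section{Discussion}
\label{sec:concl}

The timing of a first passage is limited by the jumps that are never undone, and this limit applies to every convex measure of dispersion. For inference, each of (\ref{eq:lekur})--(\ref{eq:mad}) turns measured completion times into a lower bound on the mean number of such jumps. A precision of ten, for example, requires self-avoiding paths of mean length at least ten. Side branches, parallel pathways, and futile cycles cannot substitute for this length.

The results have some limits. If $J$ increases at every jump, there are no loops and $\ell = \ex[N_\tau]$, so the gain of (\ref{eq:main}) over (\ref{eq:kur}) lies only in the control of the distribution. The resistance cannot replace $\ell$ in (\ref{eq:main}), as the random walk with $x \geq 2$ shows. We do not know whether a family other than the gamma distributions gives a convex-order bound that also involves the entropy production.

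\clearpage

\begin{widetext}

\appendix
\def\thesection{\Alph{section}}

\begin{center}
\textbf{Supplemental Material for \\ ``Loop-erased kinetic uncertainty relation on the distribution of first passage time''}
\end{center}

Section \ref{ap:1} establishes the convexity property of the gamma family, and Section \ref{ap:2} uses it to prove (\ref{eq:main}). Section \ref{ap:3} proves (\ref{eq:res})--(\ref{eq:opt}). Section \ref{ap:4} contains the calculations for the examples.

\section{Joint convexity of the gamma family}
\label{ap:1}

We prove that the function $\Phi_t$ in (\ref{eq:phi}) is convex on $(0,\infty)^2$ for every $t > 0$. Since $\Phi_t(\kappa \mu, a) = \kappa \Phi_{t/\kappa}(\mu, a)$ for $\kappa > 0$, it suffices to show that the Hessian is positive semidefinite at the points $\mu = a$, for all $t$. Any line through such a point can be written as
\begin{align}
 \mu(\varepsilon) = a + (b+c) \varepsilon, \qquad a(\varepsilon) = a + b \varepsilon,
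\end{align}
with real $b$ and $c$. Dots denote derivatives with respect to $\varepsilon$ at $\varepsilon = 0$. We must show that $\ddot{\Phi}_t \geq 0$.

For small $|\varepsilon|$, the density of $\mu(\varepsilon) G_{a(\varepsilon)}$ at $x$ and its first two $\varepsilon$-derivatives are bounded by a constant times $x^{a/2-1} e^{-x/2}$. We may therefore differentiate under the integrals below, and $\ddot{\Phi}_t$ is continuous in $t$. With $\theta(\varepsilon) \coloneqq \mu(\varepsilon)/a(\varepsilon)$, we have for $s > 0$
\begin{align}
 \int_0^\infty e^{-st} \, \Phi_t (\mu(\varepsilon), a(\varepsilon)) \, dt = \frac{e^{\Psi(\varepsilon)}}{s^2}, \qquad \Psi(\varepsilon) \coloneqq - a(\varepsilon) \ln [1 + \theta(\varepsilon) s].
\end{align}
From $\theta(0) = 1$, $\dot{\theta} = c/a$, and $\ddot{\theta} = -2bc/a^2$, we get
\begin{align}
 \dot{\Psi} = - b \ln(1+s) - \frac{cs}{1+s}, \qquad
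 \ddot{\Psi} = - (2b \dot{\theta} + a \ddot{\theta}) \frac{s}{1+s} + \frac{a \dot{\theta}^2 s^2}{(1+s)^2} = \frac{c^2}{a} \frac{s^2}{(1+s)^2}.
\end{align}
Hence
\begin{align} \label{eq:laplace}
 \int_0^\infty e^{-st} \, \ddot{\Phi}_t \, dt = \frac{1}{(1+s)^a} \left[ b^2 \left( \frac{\ln(1+s)}{s} \right)^2 + 2bc \, \frac{\ln(1+s)}{s} \frac{1}{1+s} + \frac{a+1}{a} \frac{c^2}{(1+s)^2} \right].
\end{align}

The factors $(1+s)^{-a}$, $(1+s)^{-1}$, and $s^{-1} \ln(1+s)$ are the Laplace transforms of $x^{a-1} e^{-x}/\Gamma(a)$, $e^{-x}$, and $e^{-x} \eta(x)$, respectively, where
\begin{align}
 \eta(x) \coloneqq \int_0^\infty \frac{e^{-xy}}{1+y} \, dy.
\end{align}
The function $\eta$ is positive and decreasing, with a logarithmic singularity at zero. Each term of (\ref{eq:laplace}) is thus the transform of a convolution of three functions, in which the exponential factors combine to $e^{-t}$. Let $(U_1, U_2)$ have the Dirichlet density $a(a+1)(1-u_1-u_2)^{a-1}$ on $\{ u_1, u_2 > 0, \ u_1 + u_2 < 1 \}$. Rescaling the convolution variables by $t$ and using the uniqueness of the Laplace transform, we obtain for almost every $t$
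\begin{align} \label{eq:hessian}
 \ddot{\Phi}_t = \frac{t^{a+1} e^{-t}}{\Gamma(a+2)} \left\{ b^2 \, \ex [\eta(tU_1) \eta(tU_2)] + 2bc \, \bar{\eta} + \frac{a+1}{a} c^2 \right\}, \qquad \bar{\eta} \coloneqq \ex[\eta(tU_1)].
\end{align}

The variable $U_1$ has the density $(a+1)(1-u)^a$. Moreover, $U_2 = (1-U_1) B$, where $B$ is independent of $U_1$ and has the density $a(1-u)^{a-1}$. Since $\eta$ is decreasing, $\eta(tU_2) \geq \eta(tB)$. Since $\eta$ is positive,
\begin{align}
 \ex[\eta(tB)] = a \int_0^1 \eta(tu) (1-u)^{a-1} du \geq a \int_0^1 \eta(tu) (1-u)^{a} du = \frac{a}{a+1} \bar{\eta}.
\end{align}
Therefore $\ex [\eta(tU_1) \eta(tU_2)] \geq a \bar{\eta}^2/(a+1)$, and the expression in braces in (\ref{eq:hessian}) is at least
\begin{align}
 \frac{a}{a+1} \left( b \bar{\eta} + \frac{a+1}{a} c \right)^2 \geq 0.
\end{align}
By continuity, $\ddot{\Phi}_t \geq 0$ for every $t > 0$, as required.

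\section{Derivation of the loop-erased KUR (\ref{eq:main})}
\label{ap:2}

\emph{Decomposition of the trajectory.} Let $\omega$ be the sequence of edges traversed up to $\tau$. Its probability is $\rho(z_0)$ times the product of the $p_e$ along it, where $z_0$ is its initial state. Given $\omega$, the waiting times are independent and exponential with the respective escape rates.

Fix a self-avoiding path $\gamma = (z_0, e_1, z_1, \dots, e_L, z_L = \partial)$ that occurs as the loop erasure with positive probability. The edge $e_{i+1}$ is the last jump out of $z_i$. Hence $\omega$ has the loop erasure $\gamma$ if and only if
\begin{align}
 \omega = \omega_0 \, e_1 \, \omega_1 \, e_2 \cdots \omega_{L-1} \, e_L,
\end{align}
where $\omega_i$ is a possibly empty closed path at $z_i$ that stays in $V \setminus \{ z_0, \dots, z_{i-1} \}$. This representation is unique. Each $\omega_i$ is in turn a unique concatenation of $K_i \geq 0$ excursions, that is, closed paths that return to $z_i$ only at their end. Let $r_i$ be the sum of $\prod p_e$ over the allowed excursions at $z_i$. We have $r_i < 1$, because $\partial$ can be reached from $z_i$.

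The probability of $\omega$ factorizes over these pieces. Given $\gamma$, the $\omega_i$ are therefore independent, $\mathrm{Prob}(K_i = k \,|\, \gamma) = (1-r_i) r_i^k$, and the excursions at $z_i$ are independent with a common distribution that does not depend on $K_i$. Thus
\begin{align}
 \tau = \sum_{i=0}^{L-1} T_i, \qquad T_i = Y_i + \sum_{k=1}^{K_i} W_{i,k},
\end{align}
where the variables with different $i$ are independent given $\gamma$. Here $Y_i$ is the sum of the $K_i + 1$ waiting times at $z_i$ in the piece $\omega_i e_{i+1}$. The times $W_{i,k}$ spent away from $z_i$ in the excursions form an independent and identically distributed sequence, independent of $(K_i, Y_i)$. They are absent if $r_i = 0$.

\emph{Averaging over the loops.} With $\lambda_i \coloneqq \lambda(z_i)$, the joint density of $K_i = k$ and $Y_i = y$ given $\gamma$ is
\begin{align}
 (1-r_i) r_i^k \, \frac{\lambda_i^{k+1} y^k e^{-\lambda_i y}}{k!} = (1-r_i) \lambda_i e^{-(1-r_i) \lambda_i y} \times \frac{(r_i \lambda_i y)^k e^{-r_i \lambda_i y}}{k!}.
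\end{align}
So $\xi_i \coloneqq (1-r_i) \lambda_i Y_i$ is exponential with mean one, and given $Y_i$ the number $K_i$ is Poisson with mean $r_i \lambda_i Y_i$. It follows that $\ex[T_i | \gamma, \xi_i]$ is proportional to $\xi_i$, and the coefficient must be $\ex[T_i | \gamma]$. This coefficient is finite because $\ex[\tau] < \infty$. Hence
\begin{align}
 \ex[\tau \,|\, \gamma, \xi_0, \dots, \xi_{L-1}] = \sum_{i=0}^{L-1} \ex[T_i | \gamma] \, \xi_i.
\end{align}
Let $\bar{\xi} \coloneqq L^{-1} \sum_i \xi_i$, which is distributed as $G_L$ given $\gamma$. We use the standard symmetrization of exchangeable variables (cf.~\cite{MP}): $\ex[\xi_i | \gamma, \bar{\xi}] = \bar{\xi}$ for every $i$. This gives
\begin{align} \label{eq:cond}
 \ex[\tau \,|\, \gamma, \bar{\xi}] = \ex[\tau | \gamma] \, \bar{\xi}.
\end{align}

\emph{Averaging over the paths.} We apply Jensen's inequality twice, first with (\ref{eq:cond}) and then with the convexity proved in Section \ref{ap:1}:
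\begin{align} \label{eq:put}
 \ex[(t-\tau)_+] \geq \ex \bigl[ \Phi_t (\ex[\tau | \gamma], L_\tau) \bigr] \geq \Phi_t (\ex[\tau], \ell).
\end{align}
This is (\ref{eq:main}) for $\varphi(x) = (t-x)_+$. Both sides of (\ref{eq:main}) agree for affine $\varphi$, so it also holds for $(x-t)_+ = (t-x)_+ + x - t$. Every convex function on $(0,\infty)$ has the representation
\begin{align}
 \varphi(x) = \varphi(1) + \varphi'(1+) (x-1) + \int_{(0,1]} (t-x)_+ \, \varphi''(dt) + \int_{(1,\infty)} (x-t)_+ \, \varphi''(dt)
\end{align}
with a nonnegative measure $\varphi''$. Tonelli's theorem completes the proof of (\ref{eq:main}). Inequalities (\ref{eq:lekur})--(\ref{eq:mad}) follow by evaluating gamma integrals, together with $L_\tau \leq N_\tau$ and $L_\tau \leq |V|$.

\emph{Larger and smaller shapes.} For $a > \ell$, let $S$ and $S'$ be independent gamma variables with unit scale and shapes $\ell$ and $a - \ell$. The ratio $S/(S+S')$ is independent of $S+S'$ and has mean $\ell/a$, so $\ex[S/\ell \,|\, S+S'] = (S+S')/a$. By Jensen's inequality, (\ref{eq:main}) holds with $a$ in place of $\ell$.

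Conversely, suppose that $\lambda \leq \Lambda$ and that at least $L_{\min}$ jumps are needed to reach $\partial$. If (\ref{eq:main}) holds with a shape $a$, then for all $s > 0$
\begin{align}
 (1 + s \ex[\tau]/a)^{-a} \leq \ex[e^{-s\tau}] \leq (1 + s/\Lambda)^{-L_{\min}}.
\end{align}
Letting $s \to \infty$ gives $a \geq L_{\min}$. On a line with a fixed initial site and one target, $L_\tau = L_{\min}$ always, so $\ell$ is the smallest admissible shape.

\emph{Thresholds that may be missed.} Let $h(z)$ be the probability of reaching $\partial$ from $z$ in finitely many jumps, and let $P \coloneqq \sum_z \rho(z) h(z) > 0$. The factors $h(e^+)/h(e^-)$ telescope along a path. Conditioned on reaching $\partial$, the process is therefore the Markov chain on $\{ h > 0 \}$ with rates $k_e h(e^+)/h(e^-)$, unchanged escape rates, and initial distribution $\rho h / P$. All our results apply to this chain. In terms of its moments, the modified KUR of Ref.~\cite{HS} reads $\ex[\tau]^2 / \{ \var[\tau] + (1-P)^2 \ex[\tau]^2 \} \leq \ex[N_\tau]$, which follows from (\ref{eq:lekur}).

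\section{Derivation of the variance bounds (\ref{eq:res})--(\ref{eq:opt})}
\label{ap:3}

For a function $u$ on $V$, extended by $u(\partial) = 0$, we write
\begin{align}
 D_e u \coloneqq u(e^-) - u(e^+), \qquad Q(u) \coloneqq \sum_e n_e (D_e u)^2, \qquad \delta_u(z) \coloneqq \sum_{e : e^- = z} p_e D_e u.
\end{align}
The mean remaining time $m$ satisfies $\delta_m = 1/\lambda$.

\emph{Two identities.} We first recall the martingale formula for the variance (see, e.g., \cite{Aldous, Chiclana}). The expectation of $\tau$ given the trajectory up to the $i$th jump is the elapsed time plus the current value of $m$. This martingale converges to $\tau$ in $L^2$. Its increment from a state $z$ is the waiting time minus $D_e m$, where $e$ is the edge taken. These two variables are independent, and both have mean $1/\lambda(z)$. The increment therefore has the conditional variance $\lambda(z)^{-2} + [\sum_{e^- = z} p_e (D_e m)^2 - \lambda(z)^{-2}]$. Summing over the orthogonal increments gives
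\begin{align} \label{eq:varid}
 \var[\tau] = \var[m(Z_0)] + Q(m).
\end{align}

Next, let $f$ be a unit flow with $\sum_e f_e^2/n_e < \infty$. For bounded $u$, rearranging an absolutely convergent sum gives $\sum_e f_e D_e u = \sum_z \rho(z) u(z)$. We take $u = \min \{ m, C \}$, for which $|D_e u| \leq |D_e m|$. The sum $\sum_e |f_e D_e m|$ is finite by the Cauchy--Schwarz inequality and (\ref{eq:varid}). Letting $C \to \infty$, dominated convergence yields
\begin{align} \label{eq:meanid}
 \sum_e f_e D_e m = \ex[\tau].
\end{align}

\emph{Proof of (\ref{eq:res}).} Equations (\ref{eq:varid}) and (\ref{eq:meanid}) and the Cauchy--Schwarz inequality give $\ex[\tau]^2 \leq \var[\tau] \sum_e f_e^2/n_e$, which is the first inequality. For the second, let $q_e$ be the probability that $e$ belongs to the loop-erased path. This path runs from $Z_0$ to $\partial$ and uses each edge at most once, so $q$ is a unit flow with $\sum_e q_e = \ell$. Since $q_e \leq n_e$,
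\begin{align} \label{eq:q}
 R \leq \sum_e \frac{q_e^2}{n_e} \leq \ell.
\end{align}

\emph{Proof of (\ref{eq:tkur}).} Let $n_e(t) \coloneqq k_e \, \mathrm{Prob}(Z_t = e^-)$, so that $n_e = \int_0^\infty n_e(t) \, dt$. As in Refs.~\cite{PRR, VVH}, the entropy production of the pairs $(e, \bar{e})$ is
\begin{align}
 \Sigma \coloneqq \sum_{(e,\bar{e})} \int_0^\infty [n_e(t) - n_{\bar{e}}(t)] \ln \frac{n_e(t)}{n_{\bar{e}}(t)} \, dt.
\end{align}
Put $j_e \coloneqq n_e - n_{\bar{e}}$, $a_e \coloneqq n_e + n_{\bar{e}}$, and $\sigma_e \coloneqq j_e \ln (n_e/n_{\bar{e}})$. The log-sum inequality gives $\sum_{(e,\bar{e})} \sigma_e \leq \Sigma$.

The counts $n$ form a unit flow. We keep $f_e = n_e$ on unpaired edges, and on each pair we set $f_e = j_e n_e/a_e$ and $f_{\bar{e}} = - j_e n_{\bar{e}}/a_e$. The net flow through the pair is still $j_e$, so $f$ is a unit flow, and
\begin{align}
 R \leq N_{\mathrm{u}} + \sum_{(e,\bar{e})} \frac{j_e^2}{a_e} = N_{\mathrm{u}} + \sum_{(e,\bar{e})} a_e \, \psi \left( \frac{\sigma_e}{2a_e} \right).
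\end{align}
The equality, taken from Ref.~\cite{VVH}, follows from $j_e/a_e = \tanh y$ with $2y = \ln(n_e/n_{\bar{e}})$. The inverse of $\psi$ is $r \mapsto \sqrt{r} \, \mathrm{artanh} \sqrt{r} = \sum_{k \geq 1} r^k/(2k-1)$. Hence $\psi$ is increasing and concave, and $\psi(x) \leq x$. Jensen's inequality with the weights $a_e/A$ gives (\ref{eq:tkur}).

\emph{Proof of (\ref{eq:clock}).} The first term on the right-hand side of (\ref{eq:clock}) equals $H \coloneqq \sum_e n_e \lambda(e^-)^{-2}$. Let $c_e \coloneqq D_e m - 1/\lambda(e^-)$. From $\delta_m = 1/\lambda$ and (\ref{eq:varid}),
\begin{align}
 \sum_e n_e c_e^2 = Q(m) - H \leq \var[\tau] - H.
\end{align}
The sequence $\omega$ determines which jumps are kept, so the waiting times before those jumps have the total mean $\sum_e q_e/\lambda(e^-)$. With (\ref{eq:meanid}), this gives $\sum_e q_e c_e = \ex[\tau_{\mathrm{loop}}]$. The Cauchy--Schwarz inequality and (\ref{eq:q}) yield $\ex[\tau_{\mathrm{loop}}]^2 \leq \ell \, (\var[\tau] - H)$.

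\emph{Proof of (\ref{eq:opt}).} Let $V$ be finite and $Z_0 = z_0$. Fixing the counts is equivalent to fixing the $p_e$, and it leaves the positive escape rates free. For any escape rates, any unit flow $f$, and any $\nu \geq 0$,
\begin{align}
 \sum_e [f_e + \nu(e^-) p_e] D_e m = \ex[\tau] + \sum_z \frac{\nu(z)}{\lambda(z)} \geq \ex[\tau].
\end{align}
By the Cauchy--Schwarz inequality, the precision is at most $R_*$.

For the converse, we maximize $2u(z_0) - Q(u)$ over the polyhedral cone $\{ u : \delta_u \geq 0 \}$. The form $Q$ is positive definite, so a maximizer $u_*$ exists. The cone contains all positive multiples of $m$, so the maximum is positive. Optimality under rescaling then gives $u_*(z_0) = Q(u_*) > 0$. The Karush--Kuhn--Tucker conditions provide $\nu \geq 0$ such that
\begin{align}
 \sum_e n_e (D_e u_*) (D_e v) = v(z_0) + \sum_z \nu(z) \delta_v(z)
\end{align}
for every $v$. Taking for $v$ the indicator of a state shows that $f_e \coloneqq n_e D_e u_* - \nu(e^-) p_e$ is a unit flow. Hence $R_* \leq Q(u_*)$.

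For $\varepsilon > 0$, the function $u = u_* + \varepsilon m$ has $\delta_u > 0$, so it is the mean remaining time of the chain with escape rates $1/\delta_u$. By (\ref{eq:varid}), that chain has the precision $u(z_0)^2/Q(u)$, which tends to $Q(u_*) \geq R_*$ as $\varepsilon \to 0$. The supremum of the precision is therefore $R_*$.

For a birth--death chain started at its reflecting end $0$, let $b_i$ and $b_i + 1$ be the backward and forward counts on the bond $(i, i+1)$, and put $b_{-1} = 0$. Let $u$ drop by $1/(2b_i+1)$ across this bond. The bonds are resistors in series, so $u(0) = Q(u) = R$. Moreover, $\delta_u(i)$ has the sign of
\begin{align}
 \frac{b_i + 1}{2b_i + 1} - \frac{b_{i-1}}{2b_{i-1} + 1} > 0.
\end{align}
The escape rates $1/\delta_u$ thus attain the precision $R$.

\section{Loop-erased activity and resistance in the examples}
\label{ap:4}

\emph{Random walk.} Let $F_i$ be the mean number of jumps $i \to i+1$, and let $r \coloneqq e^{-\epsilon}$. The mean number of jumps $i+1 \to i$ is $r F_{i+1}$, with $F_x = 0$. For $0 \leq i < x$, the net count is $F_i - r F_{i+1} = 1$, so $F_i = (1 - r^{x-i})/(1-r)$. The conductance of the bond is $2F_i - 1 = (1 + r - 2r^{x-i})/(1-r)$. A summable unit flow carries no net current to the left of the origin, and adding the remaining resistances gives (\ref{eq:rw}). The terms of that sum converge geometrically to $\tanh(\epsilon/2)$.

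\emph{Two-level system.} Let $X \in \{0,1\}$ label the levels, and let $J$ count the net number of quanta given to the cold bath. Every jump changes $2J + X$ by $\pm 1$, and $\tau$ is the time at which this coordinate first reaches $2j$. Hence $L_\tau = 2j$. From an even site, both directions are equally likely. From an odd site, the forward probability is $p = e^{\beta_c \Delta}/(e^{\beta_c \Delta} + e^{\beta_h \Delta})$. Successive pairs of jumps thus give independent displacements in $\{ -2, 0, 2 \}$ with mean $2p - 1 = \tanh[(\beta_c - \beta_h)\Delta/2]$. By Wald's identity, the mean number of pairs is $2j/(2p-1)$, which gives (\ref{eq:two}).

\emph{Clock with futile cycles.} A stage takes $b + dM$ jumps, where the number $M$ of turns is geometric with mean $w$ and variance $w(1+w)$. Its duration has the mean $(b+dw)/\lambda$ and the variance $[b + dw + d^2 w(1+w)]/\lambda^2$. The stages are independent, which gives (\ref{eq:ring}). In each stage, the loop-erased path consists of the $b-1$ edges from the first to the $b$th state, with $n_e = 1+w$, and the exit edge, with $n_e = 1$. The unit flow along this path gives (\ref{eq:ring2}).

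\end{widetext}

\end{document}
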